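\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bt}{\bar\theta}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}}

\title{Muller's ratchet: a uniform small noise expansion\\ and the asymptotic click rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fleming--Viot model of Muller's ratchet with selection coefficient $\alpha$, mutation rate $\lambda$ and population size $\nu$. Put $\theta=\lambda/\alpha$ and $\psi=\nu\alpha e^{-\theta}$. Heinzel, Pfaffelhuber and Wakolbinger expanded this system to first order in $1/\nu$, for fixed $\theta$ and fixed time. We give an expansion to all orders which is uniform in $\theta$ and holds for exponentially long times. We then show that the click rate exists for all parameters, and describe it as $\theta\to\infty$. If $\psi\gg\log\theta$, it equals $\frac{\alpha}{\log\theta}\exp(-(c_*+o(1))\psi/\log\theta)$, where $c_*$ is the value of a control problem for a delay equation. If $\log(1/\psi)\gg\log\theta$, it is given by the travelling wave formula predicted by Rouzine, Wakeley and Coffin. In between, it is of order $\alpha/\log\theta$.
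\end{abstract}

\section{Introduction and main results}

Muller \cite{Mu} observed that an asexual population cannot recover its least mutated class once chance has removed it. In Haigh's formalisation \cite{Ha}, the population has constant size, mutations arrive at a constant rate, and each mutation costs the same amount of fitness. The successive losses of the best class are the \emph{clicks} of the ratchet, and the basic problem is to find their rate.

For the diffusion version of this model, well-posedness was proved in \cite{PSW,AP}, finiteness of the click times in \cite{AP}, and convergence to a quasi-stationary distribution in \cite{MPV}. The closest quantitative result is the small noise approximation of Heinzel, Pfaffelhuber and Wakolbinger \cite{HPW}. Click rates have been obtained for the tournament ratchet \cite{GSW,ISW}, where the best class evolves autonomously. We know of no rigorous asymptotics for the rate of the classical ratchet.

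\subsection{The Fleming--Viot model}

The frequency $X_k$ of individuals with $k$ mutations solves
\begin{equation}\label{sde}
dX_k=\big(\alpha(m_1(X)-k)X_k+\lambda(X_{k-1}-X_k)\big)dt+\sum_{l\ne k}\sqrt{X_kX_l/\nu}\;dW_{kl},\qquad k\ge0 .
\end{equation}
Here $\alpha,\lambda,\nu>0$, $X_{-1}=0$, and $W_{kl}=-W_{lk}$, $k>l$, are independent Brownian motions. We write $m_1(x)$ and $\bar m_2(x)$ for the mean and the variance of a probability vector $x$. All initial states are assumed to have a finite exponential moment. Then \eqref{sde} has a unique weak solution, along which this moment is finite and continuous \cite{PSW}. Let $K^*(t)=\min\{k:X_k(t)>0\}$. This process is non-decreasing, and we denote its first jump time by $\tau$. We set
\[
\theta=\frac\lambda\alpha,\qquad N=\nu\alpha,\qquad \psi=Ne^{-\theta},\qquad
\bt=\max(\theta,e),\qquad L=\log\bt,\qquad \Lambda=\frac\psi L .
\]
Measuring time in units of $1/\alpha$ turns $(\alpha,\lambda,\nu)$ into $(1,\theta,N)$. The Poisson distribution $\pi=\mathrm{Poi}(\theta)$ is an equilibrium of the system without noise.

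\subsection{Heuristic approaches}

One-dimensional approximations for $X_0$ predict a rate that is exponentially small in $\psi$ when $\psi$ is large; see \cite{EPW,Ja}. Neher and Shraiman \cite{NS} pointed out that the mean fitness responds to $X_0$ with a delay of order $\alpha^{-1}\log\theta$, and found a relative variance of $X_0$ of order $1/\Lambda$. They treated the classes $k\ge1$ as deterministic functionals of the path of $X_0$ and minimised the resulting action numerically. The condition $\Lambda\gg1$ also appears in \cite[Section 3.1]{IGSW}, as the requirement that the profile has time to relax between clicks. For frequent clicks, Rouzine, Wakeley and Coffin \cite{RWC} and Rouzine, Brunet and Wilke \cite{RBW} derived the rate from a travelling wave ansatz. Both pictures guide our proofs.

\subsection{Main results}

For $\xi\in[0,\infty]$ let $g_\xi(x)=\sum_kx_ke^{-\xi k}$, with $g_\infty(x)=x_0$, and let $h_\xi=g_\xi/g_\xi(\pi)$. Let $(S_t)$ be the semigroup of the system with parameters $(1,\theta,\infty)$, and let $\cN=\frac12\sum_{k,l}x_k(\delta_{kl}-x_l)\partial_k\partial_l$. For $\xi\in[0,\infty]^n$ put $f_\xi=h_{\xi_1}\cdots h_{\xi_n}$, $a_0=1$ and
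\[
a_j(t,\xi)=\int_{s_i\ge0,\ s_1+\dots+s_j\le t}\big(\cN S_{s_j}\cdots\cN S_{s_1}f_\xi\big)(\pi)\,ds .
\]
The integrands can be computed explicitly from \eqref{Nmon} below.

\begin{theorem}[Uniform expansion]\label{T1}
Let $n,m\ge1$ and $p\in\mathbb N_0^n$. There are $c,C>0$, depending only on $n,m,p$, with the following property. If $X(0)=\pi$, $\psi\ge\bt^2$ and $0\le\alpha t\le e^{c\Lambda}$, then for all $\xi\in[0,\infty]^n$
\begin{equation}\label{exp}
\Big|\partial_\xi^p\Big(\E\big(f_\xi(X(t))\big)-\sum_{j<m}\frac{a_j(\alpha t,\xi)}{N^j}\Big)\Big|\le\frac C{\Lambda^m},
\qquad
\frac{|\partial^p_\xi a_j(\alpha t,\xi)|}{N^j}\le\frac C{\Lambda^j}\quad(j<m).
\end{equation}
For $p=0$, the assumption $\psi\ge\bt^2$ can be weakened to $\Lambda\ge1$ if the expectation is restricted to a suitable event of probability at least $1-Ce^{-c\Lambda}$.
\end{theorem}

Theorem 1.1 of \cite{HPW} is the case $n=m=2$ with $\alpha,\lambda,t$ fixed. In \cite[Section 2.2]{HPW} it is assumed without proof (assumption (A) there) that the approximation survives for $\theta=\zeta\log N$ with some $\zeta>0$, up to some times $\alpha t\gg\log\theta$. Theorem~\ref{T1} gives this, with error $O(\Lambda^{-2})$, for every $\zeta<1$. In particular, the long-time formulas derived there from (A) are correct.

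\begin{corollary}\label{cor}
There is $c>0$ such that, if $X(0)=\pi$, $\theta\to\infty$, $\psi\ge\theta^2$, $\alpha t-\log\theta\to\infty$ and $\alpha t\le e^{c\Lambda}$, then at time $t$
\begin{gather*}
\E(m_1)=\theta+\frac{1+o(1)}{2\psi},\qquad \E(X_0)=e^{-\theta}\Big(1-\frac{\log2+o(1)}\psi\Big),\qquad \E(\bar m_2)=\theta+o\Big(\frac1\psi\Big),\\
\mathbb V(m_1)\sim\frac1{4\psi},\qquad \Cov(m_1,X_0)\sim-\frac1{2N}.
\end{gather*}
\end{corollary}

We turn to the rate itself. For $b\in L^2(0,\infty)$ let $u_b$ solve $\dot u(t)=-b(t)u(t-1)$ with $u=1$ on $(-\infty,0]$, and define
\begin{equation}\label{cstar}
c_*=2\inf\big\{\|b\|_2^2:\ u_b\text{ has a zero}\big\}.
\end{equation}
Lemma~\ref{delay} shows that $2e^{-2}\le c_*\le24-16\sqrt2$.

\begin{theorem}[The rate of the ratchet]\label{T2}
For all $\alpha,\lambda,\nu>0$ there is a constant $\rr\in(0,\lambda]$ such that, from every initial state,
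\[
\lim_{t\to\infty}\frac{K^*(t)}t=\lim_{t\to\infty}\frac{m_1(X(t))}t=\rr\qquad\text{almost surely.}
\]
Along any sequence of parameters with $\theta\to\infty$ and $N\ge1$, the following holds.
\begin{enumerate}
\item[(i)] If $\psi/\log\theta\to\infty$, then
\[
\rr=\frac\alpha{\log\theta}\exp\Big(-(c_*+o(1))\frac\psi{\log\theta}\Big).
\]
Moreover, for $X(0)=\pi$ we have $\Lambda^{-1}\log(\alpha\tau/\log\theta)\to c_*$ in probability.
\item[(ii)] If $\theta^{-K}\le\psi\le K\log\theta$ for a fixed $K\ge1$, then eventually
$c\,\alpha/\log\theta\le\rr\le C\alpha/\log\theta$, where $c,C>0$ depend only on $K$.
\item[(iii)] If $\log(1/\psi)/\log\theta\to\infty$, then $\rr\sim\lambda v$, where $v\in(0,1]$ solves
\begin{equation}\label{wave}
1-\frac v2\Big(\log^2\frac ev+1\Big)=\frac{\log N}\theta .
\end{equation}
\end{enumerate}
\end{theorem}

Every such sequence has a subsequence that falls under one of the three cases. The existence of $\rr$ was conjectured in \cite[Section 1.1]{HPW}. Equation \eqref{wave} is the leading order of the prediction in \cite{RWC,RBW}; compare \cite[(22)]{RBW}.

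\begin{remark}[Overview of the proofs]
After multiplication by a suitable factor, the mass of the best classes is a local martingale $A$. Up to a small error, the total mass is an average of the past of $A$, concentrated at lag $L$ (Lemma~\ref{noise}). On the time scale $L$ this suggests the equation $dA_t=(A_tA_{t-1}/\Lambda)^{1/2}dW_t$, whose cost of reaching $0$ is $c_*\Lambda$. Section~\ref{S4} makes this precise enough for (i) and the lower bound in (ii). It also provides the localisation under which the Duhamel argument of \cite{HPW} can be iterated. The remaining bounds on $\rr$ come from explicit Lyapunov functions.
\end{remark}

\section{Discussion and outlook}

\paragraph{The threshold for rare clicks.}
It is suggested in \cite{HPW} that clicks are rare on the time scale $\alpha^{-1}\log\theta$ as soon as $\psi$ is large. The correct condition is that $\psi/\log\theta$ is large. Sufficiency is contained in Theorem~\ref{T2}(i). Necessity follows from the bound
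\begin{equation}\label{early}
\P_\pi(\alpha\tau\le\log\theta)\ge\exp(-4\Lambda-4/\theta),\qquad\theta\ge e,
\end{equation}
which is proved after Lemma~\ref{kill}. Theorem~\ref{T2}(i) also shows that the horizon $e^{c\Lambda}$ in Theorem~\ref{T1} is, up to the value of $c$, the lifetime of the best class.

\paragraph{The phase transition.}
For $\theta=\zeta\log N$, Theorem~\ref{T2} gives
\[
\log\frac\rr\alpha\sim-\frac{c_*N^{1-\zeta}}{\log\log N}\quad(\zeta<1),\qquad
\frac\rr\alpha\asymp\frac1{\log\log N}\quad(\zeta=1),\qquad
\frac\rr\lambda\to v(\zeta)\in(0,1)\quad(\zeta>1).
\]
The rule of thumb of \cite{EPW} predicts polynomial rates when $\theta/\log(\nu\lambda)$ is fixed in $(\frac12,1)$. For the diffusion \eqref{sde}, this does not persist as $\nu\lambda\to\infty$.

\paragraph{What is left open.}
We do not identify the constant in case (ii), and we have no closed form for $c_*$. For fixed $\theta$, Corollary~\ref{stay} and Lemma~\ref{restart} give $\rr\le C\alpha e^{-cN}$, but we do not determine the best exponent.

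\section{Foundations}

\subsection{Notation and semimartingale decompositions}

From now on $(\alpha,\lambda,\nu)=(1,\theta,N)$. The constants $c,C>0$ may change from line to line. They never depend on $\theta$, $N$ or the initial state. We write $\langle x,\varphi\rangle=\sum_kx_k\varphi(k)$ and $x_{\le J}=\sum_{k\le J}x_k$. By \eqref{sde},
\begin{equation}\label{ito}
\begin{gathered}
d\langle X,\varphi_t\rangle=\big\langle X,\ \partial_t\varphi_t+\theta\varphi_t(\cdot+1)+(m_1-\theta-k)\varphi_t\big\rangle dt+dM^\varphi,\\
d[M^\varphi,M^{\tilde\varphi}]=N^{-1}\Cov_X(\varphi_t,\tilde\varphi_t)\,dt,
\end{gathered}
\end{equation}
with continuous local martingales $M^\varphi$. This applies to functions of polynomial growth and, if $X(0)=\pi$, of exponential growth \cite{PSW}. In particular,
\begin{equation}\label{m1}
dm_1=(\theta-\bar m_2)dt+dM,\qquad d[M]=N^{-1}\bar m_2\,dt .
\end{equation}
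For $\varphi\ge0$ we have $d[\log\langle X,\varphi\rangle]\le\sup\varphi/(N\langle X,\varphi\rangle)\,dt$. We use two facts on continuous local martingales $M$ started at $0$. The first is the exponential inequality $\P(\sup|M|\ge r,\ [M]_\infty\le q)\le2e^{-r^2/(2q)}$. The second is that $\limsup_{t\to\infty}M_t/t\ge0$ almost surely, because $M$ either converges or oscillates.

\subsection{Existence of the rate}

Ergodicity of the centred profile was used for Moran models in \cite{YEC}, and was proved for a neutral Fleming--Viot process by coalescent arguments in \cite{CH}. We combine this idea with the change of measure of \cite{PSW}.

We need the following theorem on Harris recurrence \cite{AKR,KM}. Suppose that a right-continuous strong Markov process on a Polish space, from every starting point, almost surely spends infinite time in each set charged by some fixed non-zero measure. Then it has a $\sigma$-finite invariant measure $\Pi$. Moreover, if $f,g\ge0$ are locally bounded along paths and $0<\Pi(g)<\infty$, the ratio of their time integrals converges to $\Pi(f)/\Pi(g)$, almost surely from every starting point.

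\begin{proposition}\label{exist}
The first assertion of Theorem~\ref{T2} holds, and the time average of $\bar m_2$ converges to $\theta-\rr$. If $N\ge1$, the time average of $\Delta=1+m_1-K^*$ converges to a constant which is at most $C\bt$.
\end{proposition}

\begin{proof}
Let $\bar X_k=X_{K^*+k}$. Since \eqref{sde} is shift invariant, $\bar X$ is a right-continuous strong Markov process. In \eqref{m1} we have $m_1\ge0$ and $M_t=o([M]_t)+O(1)$. Hence
\begin{equation}\label{avm2}
\limsup_{t\to\infty}\frac1t\int_0^t\bar m_2\,du\le\theta\qquad\text{almost surely.}
\end{equation}

\step1{A minorisation.}
With respect to the process without selection, the law of $X$ on $[0,1]$ has the bounded Girsanov density
\[
Z(X)=\exp\Big(-N\big(m_1(X(1))-m_1(X(0))-\theta\big)-\frac N2\int_0^1\bar m_2(X(u))\,du\Big).
\]
Realise the neutral process by the lookdown construction \cite{DK}. The type of each level is the type of its ancestor at time $0$ plus the number of mutations on its lineage. The ancestral types are i.i.d.\ with law $x$, and independent of the $\sigma$-field $\mathcal G$ generated by the genealogy and the mutations. Setting them to zero gives a $\mathcal G$-measurable neutral process $X^0$ started in $\delta_0$. Then
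\[
\E(m_1(X(u))\mid\mathcal G)=m_1(x)+m_1(X^0(u)),\qquad
\E(\bar m_2(X(u))\mid\mathcal G)\le\bar m_2(x)+\bar m_2(X^0(u)).
\]
By Jensen's inequality, $\E(Z(X)\mid\mathcal G)\ge e^{-N\bar m_2(x)/2}Z(X^0)$. The event that all levels at time $1$ have the same ancestor belongs to $\mathcal G$ and has positive probability. On this event $\bar X(1)=\bar X^0(1)$. So there is a non-zero measure $\mu$, not depending on $x$, such that the process with selection satisfies
\[
\P_x(\bar X(1)\in\cdot)\ge e^{-N\bar m_2(x)/2}\mu(\cdot).
\]

\step2{The ergodic theorem.}
For a Borel set $O$, the integrals of $1_O(\bar X(u+1))-\P_{X(u)}(\bar X(1)\in O)$ over $[n,n+1]$ are bounded martingale differences along even $n$, and also along odd $n$. Hence Step 1, \eqref{avm2} and Jensen's inequality show that $\bar X$ occupies $O$ with lower frequency at least $e^{-N\theta/2}\mu(O)$. Thus $\bar X$ is Harris recurrent. Its invariant measure $\Pi$ is finite, since otherwise all sets of finite measure would have frequency zero. We normalise $\Pi$ to be a probability measure. Now \eqref{m1} gives $m_1/t\to\rr:=\theta-\Pi(\bar m_2)$.

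For large $K$, the set of times at which $\Delta\le K$ has a positive density. So it meets $[(1-\varepsilon)t,t]$ for all large $t$. As $K^*$ is monotone and $K^*\le m_1$, we get $K^*(t)/t\to\rr$. Under $\Pi$ the increments of $K^*$ are stationary, so $\rr=\E_\Pi(K^*(1)-K^*(0))$. This is positive because $\tau<\infty$ almost surely \cite{AP}.

\step3{The bound on $\Pi(\Delta)$.}
Define $\varphi\ge0$ by $\varphi(1)=0$ and $\varphi'(y)=2\int_1^ye^{-2(y-r)}r^{-1}dr$. Then $\varphi(0)<\infty$ and $y(\varphi'+\frac12\varphi'')=1$. Since $y\varphi'(y)=1+O(1/y)$ at infinity, both $y\varphi'$ and $y^2\varphi''$ are bounded. Let $Y=N\Delta X_{K^*}$. By \eqref{ito}, between clicks $Y$ has drift $Y(\Delta+O(\bt+\bar m_2))$, and $d[Y]=(Y\Delta+Y^2O(1+\bar m_2))dt$. So $\varphi(Y)$ has drift $\Delta+O(\bt+\bar m_2)$. At a click, $\varphi(Y)$ jumps from $\varphi(0)$ to a non-negative value. Therefore
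\[
\varphi(Y_t)\ge\int_0^t\big(\Delta-C(\bt+\bar m_2)\big)du-\varphi(0)K^*(t)+M_t
\]
with a continuous local martingale $M$. The left side is $O(\log t)$. Dividing by $t$ gives $\Pi(\Delta)\le C\bt$.
\end{proof}

\subsection{The delay equation}

\begin{lemma}\label{delay}
We have $2e^{-2}\le c_*\le24-16\sqrt2$. Moreover:
\begin{enumerate}
\item[(a)] For each $\gamma\in(0,c_*)$ there is $D_\gamma$ such that $2\|b\|_2^2\le\gamma$ implies $\max_{[t-1,t]}u_b\le D_\gamma u_b(t)$ for all $t$.
\item[(b)] Let $T_0$ be the first zero of $u_b$. If $w\ge0$ is non-increasing on $[-1,T_0]$ and $w(t')-w(t)\le-\int_t^{t'}|b(r)|w(r-1)dr$ for $0\le t\le t'\le T_0$, then $w(T_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b=(2-\sqrt2)1_{[0,2]}$ we have $u_b(2)=0$, which gives the upper bound. Write $u=u_b$. As is usual in oscillation theory \cite{GL}, consider $q(t)=u(t-1)/u(t)$. Before the first zero of $u$ it satisfies
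\[
q(t)\le\exp\int_{(t-1)_+}^t|b|\,q\,dr,
\]
and it tends to infinity at that zero. If $\|b\|_2<1/e$, then $q$ cannot reach $e$. This gives the lower bound.

(a) Let $V(t)=\int_{t-1}^tu^2$. For $t\ge0$, replacing $b$ after time $t$ by $r\mapsto u(t)u(r-1)1_{r\le t+1}/V(t)$ produces a zero at $t+1$. Hence $\gamma+2u(t)^2/V(t)\ge c_*$, so $V(t)\le Cu(t)^2$ for all $t$. Applying this at the points of $[t,t+\frac12]$ gives $\int_{t-1/2}^tu^2\le C\int_t^{t+1/2}u^2$. Thus $V(t-1)\le CV(t)\le Cu(t)^2$. Finally, $\max_{[t-1,t]}u\le u(t)+\|b\|_2V(t-1)^{1/2}$.

(b) If $w(T_0)>0$, then $\tilde q(t)=w(t-1)/w(t)$ is bounded and satisfies $\tilde q(t)\ge\exp\int_{(t-1)_+}^t|b|\tilde q\,dr$. Gronwall's lemma for $(q-\tilde q)_+$ gives $q\le\tilde q$ on $[0,T_0)$. This is impossible, since $q$ is unbounded.
\end{proof}

\section{Some properties of the process $X$}\label{S4}

\subsection{The best classes and their descendants}

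Fix $J$ with $X_{\le J}(0)>0$. We merge the classes $k\le J$ and work up to their extinction. Their mass $P=X_{\le J}$ has drift $(m_1-J-\theta+\kappa)P$, where
\[
\kappa=\frac1P\sum_{k<J}(\theta+J-k)X_k\ge\max(0,J-m_1).
\]
Put $\rho(s)=\exp(-\theta e^{-s})$ and $\phi_s(j)=e^\theta\rho(s)e^{-sj}$. Define
\begin{align*}
R_t&=R_0\exp\Big(-\int_0^t(m_1-J-\theta+\kappa)du\Big),& A_t&=e^\theta R_tP_t,\\
B_t(s)&=R_t\sum_{j\ge1}X_{J+j}(t)\phi_s(j),& F_t(s)&=\rho(s)A_t+B_t(s),
\end{align*}
where $R_0$ is chosen so that $A_0=1$. Then $F_t(0)=R_t$, and $A$ is a local martingale with
\begin{equation}\label{A}
d[A]_t=\psi^{-1}A_tB_t(0)\,dt .
\end{equation}
We have $\partial_s\phi_s(j)=\theta\phi_s(j+1)-j\phi_s(j)$, and $\phi_s(j)\le\phi_s(1)=e^\theta\rho'(s)/\theta$ for $j\ge1$. So \eqref{ito} shows that $B^T_t=B_t(T-t)$, $t\le T$, satisfies
\begin{equation}\label{B}
dB^T_t\le\big(A_t\rho'(T-t)-\kappa_tB^T_t\big)dt+dE^T_t,\qquad d[E^T]_t\le\frac{R_tB_t^T\rho'(T-t)}{\psi\theta}\,dt,
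\end{equation}
with a local martingale $E^T$ started at $0$. For $J=0$ we have $\kappa=0$, the processes are defined for all times, and the first relation is an equality. As $\theta\to\infty$, the measure $\rho'(s)ds$, with $s$ rescaled by $L$, converges to $\delta_1$. This is the origin of the delay.

Extend $F^T_t=F_t(T-t)$ by $F^T_t=R_T$ for $T\le t$. The functions $e^{-\theta t}R_t$, $e^{-\theta s}\rho(s)$ and $e^sB_t(s)/\rho(s)$ are non-increasing, and $\rho(L)\ge1/e$. Hence
\begin{equation}\label{mono}
T\mapsto e^{-\theta T}F_t^T\ \text{ is non-increasing},\qquad B_t(s)\le e^{1+L-s}\sup_rB_t(r).
\end{equation}
We measure how endangered the classes $k\le J$ are by
\[
G^J_t=\sup_{s\ge0}\frac{F_t(s)}{A_t}=\sup_{s\ge0}\frac{\rho(s)\langle X(t),e^{-s(k-J)_+}\rangle}{P_t}.
\]
This is a continuous function of $X(t)$, and $e^{-\theta}/P\le G^J\le1/P$. Finally, let $d_t=\exp(-\int_0^{(t-1)_+}\kappa\,du)$.

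\begin{lemma}[The other classes are almost deterministic]\label{noise}
Fix $D,m\ge1$ and $\delta\in(0,1)$, on which the constants may depend. Let $\Lambda\ge1$. Let $\sigma\le mL$ be a stopping time such that $A\le D$ on $[0,\sigma]$ and $\int_0^\sigma B_u(0)du\le DmL$.
\begin{enumerate}
\item[(a)] For each $T$, we have $\P\big(\sup_{t\le\sigma\wedge T}|E^T_t|\ge\delta(1+B_0(T))\big)\le2e^{-c\Lambda\bt}$.
\item[(b)] Suppose also that $B_t(s)\le D$ for all $t\le\sigma$ and $s\ge0$. Then, with probability at least $1-Ce^{-c\Lambda\bt}$, for all such $t,s$,
\[
B_t(s)\le d_tB_0(t+s)+\int_0^tA_u\rho'(t+s-u)du+\delta .
\]
If $J=0$, the reverse inequality holds as well, with $-\delta$ in place of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Until $|E^T|$ reaches the stated level, \eqref{B} gives $B^T\le(D+2)(1+B_0(T))$. Also $\rho'/\theta\le e/\bt$ and $\int_0^\sigma R\,du\le2DmL$. So $[E^T]\le C(1+B_0(T))/(\Lambda\bt)$ up to that time, and the exponential inequality applies.

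(b) If $s\ge L+C$, then by \eqref{mono} both $B_t(s)$ and the sum of the two main terms lie in $[0,\delta]$. So we may assume $T=t+s\le(m+1)L+C$. On this range $B_0$ has total variation at most $C\bt L$, since $B_0\le D$ and $e^{-\theta T}B_0(T)$ is non-increasing. Choose a grid of at most $C\bt L$ points, with mesh at most $\delta/\bt$, such that $B_0$ varies by at most $\delta$ on each cell.

By (a) and \eqref{A}, outside an event of probability $C\bt Le^{-c\Lambda\bt}\le C'e^{-c\Lambda\bt/2}$, we have $|E^T|\le(1+D)\delta$ up to time $\sigma\wedge T$ for all grid points $T$, and $A_{\cdot\wedge\sigma}$ varies by at most $\delta$ on each cell. Variation of constants in \eqref{B} gives
\[
B^T_t\le e^{-\int_0^t\kappa}B_0(T)+\int_0^tA_u\rho'(T-u)du+2\sup_{u\le t}|E_u^T|,
\]
with the corresponding lower bound if $J=0$. This proves the claim for grid points.

If $T$ lies in the cell $[T',T'']$, then $e^{-\delta}F_t^{T''}\le F^T_t\le e^\delta F_t^{T'}$ by \eqref{mono}. Since $\rho'\le1$ and $\int|\rho''|\le1$, the quantity $\rho(T-t)A_t+\int_0^tA_u\rho'(T-u)du$ changes by $O(D\delta)$ when $(t,T)$ is replaced by $(t\wedge T',T')$ or by $(t,T'')$. As $t\wedge T'\ge t-1$, the claim follows with $O(D\delta)$ in place of $\delta$, which suffices.
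\end{proof}

\subsection{Exit and recovery estimates}

\begin{lemma}\label{short}
Fix $D$. Let $\Lambda\ge1$, $G_0^J\le D$ and $1\le t_0\le8L$. With probability at least $1-Ce^{-c\psi/t_0}$,
\begin{equation}\label{transport}
\frac{F_t(s)}{A_t}\le\rho(t+s)+d_tB_0(t+s)+\frac1{100}\qquad\text{for all }t\le t_0,\ s\ge0 .
\end{equation}
If $J=0$, the reverse inequality holds as well, with $-1/100$.
\end{lemma}

\begin{proof}
Stop when $G^J=D+1$, when $|A-1|=\delta$, or at time $t_0$. Up to then $[A]\le Ct_0/\psi$, so the second alternative has probability at most $2e^{-c\psi/t_0}$. Note that $\Lambda\bt\ge\psi$. For small $\delta$, Lemma~\ref{noise}(b) therefore gives the asserted inequalities up to the stopping time, with the required probability. They exclude the first alternative.
\end{proof}

\begin{corollary}\label{stay}
Let $\Lambda\ge1$. Each of the following holds with probability at least $1-C(1+t/L)e^{-c\Lambda}$.
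\begin{enumerate}
\item[(a)] If $G_0^J\le20$, then $G^J\le21$ on $[0,t]$.
\item[(b)] If $X(0)=\pi$, then $3/4\le h_\xi(X(u))\le4/3$ for all $u\le t$ and $\xi\in[0,\infty]$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $G_0^J\le20$ and $T\ge8L$, then $B_0(T)$ and $1-\rho(T)$ are at most $20e^{-6}<1/20$, by \eqref{mono}. Apply Lemma~\ref{short} on successive intervals of length $8L$. This gives (a). For $X(0)=\pi$ and $J=0$ we have $F_0\equiv1$, and we obtain $|F_u(s)/A_u-1|\le0.07$ throughout. Since $h_\xi(X(u))=F_u(\xi)/F_u(0)$, (b) follows.
\end{proof}

\begin{proposition}[Sharp exit estimate]\label{exit}
For each $\gamma\in(0,c_*)$ there is $D>21$ such that $\sigma=\inf\{t:G^J_t\ge D\}$ satisfies $\P(\sigma\le Le^{\gamma\Lambda})\to0$ as $\theta,\Lambda\to\infty$. The convergence is uniform over $J$ and over initial states with $G_0^J\le20$.
\end{proposition}

\begin{proof}
Choose $\gamma<\gamma_1<\gamma_2<c_*$, then $D>\max(21,D_{\gamma_2}^2)$, and then a large integer $m$. By Corollary~\ref{stay}(a), $\P(\sigma\le mL)\to0$. By the Markov property, it therefore suffices to show that eventually
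\begin{equation}\label{window}
\P\big((m-1)L\le\sigma\le mL\big)\le e^{-\gamma_1\Lambda}\qquad\text{whenever }G_0^J\le D .
\end{equation}

Suppose that this fails along a sequence. Let $\Xi_t=\log A_{tL\wedge\sigma}$ for $t\le m$. Then $\Xi+\frac12[\Xi]$ is a martingale. Before time $\sigma/L$ we have
\[
\Lambda\,d[\Xi]_t=\frac{B_{tL}(0)}{A_{tL}}\,dt\le D\,dt .
\]
By the exponential inequality, $\Xi$ is exponentially tight in $C[0,m]$ at speed $\Lambda$. By compactness there is a point $(\chi,t_*)\in C[0,m]\times[m-1,m]$, each of whose neighbourhoods $O$ satisfies
\begin{equation}\label{nbhd}
\limsup\Lambda^{-1}\log\P\big((\Xi,\sigma/L)\in O\big)\ge-\gamma_1 .
\end{equation}

Put $y=e^\chi$. Apply Lemma~\ref{noise}(b), stopping also when $A$ reaches $1+\max y$. The exceptional event is negligible in \eqref{nbhd}, because $\theta\to\infty$. For $T\ge2L$ we have $B_0(T)\le eD/\theta$. Recall also that $\rho'$ concentrates at $L$. Hence, for each $\varepsilon>0$ and small enough $O$, on the remaining event we eventually have
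\[
Dy(t_*)\le\max_{[t_*-1,t_*]}y+\varepsilon,\qquad
\Lambda\,d[\Xi]_t\le\Big(\frac{y(t-1)}{y(t)}+\varepsilon\Big)dt\quad\text{on }[2,m].
\]
In particular, $Dy(t_*)\le\max_{[t_*-1,t_*]}y$.

For a step function $\varphi$ on $[2,m]$, the expectation of $\exp(\Lambda\int\varphi\,d\Xi-\frac12\Lambda^2\int\varphi^2d[\Xi])$ stays bounded. Comparing with \eqref{nbhd} and shrinking $O$ gives
\[
\int_2^m\varphi\,d\chi-\frac12\int_2^m\varphi^2\min\Big(D,\frac{y(t-1)}{y(t)}\Big)dt\le\gamma_1 .
\]
Take the supremum over $\varphi$. It follows that $\chi$ is absolutely continuous on $[2,m]$ and that, with $u=\sqrt y$,
\[
\int_2^m\dot\chi^2dt\le2D\gamma_1,\qquad 2\int_2^m\frac{\dot u(t)^2}{u(t-1)^2}dt\le\gamma_1 .
\]

Some interval $[i,i+1]\subset[2,m-2]$ thus satisfies $\int_i^{i+1}\dot\chi^2\le2D\gamma_1/(m-4)$. For $t\le m-i$, the function $u(i+t_+)/u(i)$ equals $u_b(t)$ for some $b$ with $2\|b\|_2^2\le\gamma_1+O(D/m)$. For large $m$ this is at most $\gamma_2$. Now Lemma~\ref{delay}(a) gives $\max_{[t_*-1,t_*]}y\le D_{\gamma_2}^2y(t_*)$, contradicting the choice of $D$. This proves \eqref{window}.
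\end{proof}

The next result says that an exit costs at most one class.

\begin{proposition}[Recovery]\label{recover}
Fix $D\ge1$. Let $\theta$ be large, $\Lambda\ge1$ and $G_0^J\le D$. There is a bounded stopping time $\sigma$ such that, with probability at least $1-Ce^{-c\psi}$, we have $G^J\le D+1$ on $[0,\sigma]$ and $\min(G_\sigma^J,G_\sigma^{J+1})\le20$.
\end{proposition}

\begin{proof}
Let $e^K=100D$. We work on the event \eqref{transport} with $t_0=2K+1$, on which $G^J\le D+1$. By \eqref{ito}, the ratio $Q=X_{\le J+1}/(\theta P)$ has drift at least $1-Q-\kappa Q$, and $d[Q]\le Q^2(NP)^{-1}dt\le CQ^2\psi^{-1}dt$. Let $\sigma$ be the first time in $[K,2K]$ at which $Q\ge1/3$, and let $\sigma=2K+1$ if there is none.

Suppose there is none. Outside an event of probability $2e^{-c\psi}$, the martingale part of $Q$ changes by at most $1/3$ over $[K,2K]$. Then $\int_K^{2K}\kappa\ge2K-2\ge K$. So $d_\sigma\le e^{-K}$, and \eqref{transport} gives $G^J_\sigma\le2$.

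Otherwise, \eqref{transport} and \eqref{mono} give $F_\sigma(s)/A_\sigma\le1.01+\theta e^{-s}/10\le2\theta e^{-s}$ for $s\le L$. For such $s$, at time $\sigma$,
\[
\rho(s)\langle X,e^{-s(k-J-1)_+}\rangle\le e^s\rho(s)\langle X,e^{-s(k-J)_+}\rangle\le2\theta P\le6X_{\le J+1}.
\]
For $s\ge L$ the left side is at most $e$ times its value at $L$. Hence $G_\sigma^{J+1}\le6e<20$.
\end{proof}

\subsection{From survival to the rate}

\begin{lemma}\label{restart}
Let $N\ge1$, $\vv\ge0$ and $t_0\ge1$. Let $w:\mathbb R\to[0,1]$ equal $1$ on $(-\infty,0]$. Suppose that for each $J$ the process $P_t=\sum_kX_k(t)w(k-J-\vv t)$ is continuous, with drift at least $(m_1-J-\vv t-\theta)P_t$. Suppose also that
\[
\P_x\big(\min\nolimits_{[0,t_0]}P>1/N\big)\ge\tfrac12\qquad\text{whenever }x_{\le J-\lceil\theta\rceil}\ge\tfrac12 .
\]
Then $\rr\le\vv+C(\bt+\log(Nt_0))/t_0$.
\end{lemma}

\begin{proof}
Start in a state $x$ with $\bar m_2(x)\le2\theta$, and take $J=\lceil m_1(x)+2\sqrt\theta\rceil+\lceil\theta\rceil$. The hypothesis applies by Chebyshev's inequality. Let $\sigma=t_0\wedge\inf\{t:P_t\le1/N\}$ and $\Psi=m_1-J-\vv t-\log P$. Before $\sigma$ we have $\frac12d[\Psi]\le(\bar m_2+1)dt$. So by \eqref{m1} the drift of $e^\Psi$ is at most
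\[
e^\Psi(2\theta+2+\log N-\Psi)\le Ne^{2\theta+1}.
\]
As $e^{\Psi_0}\le2$, Jensen's inequality gives
\[
\E\big(m_1(X(\sigma))-\vv\sigma\big)\le m_1(x)+K,\qquad K:=C(\bt+\log(Nt_0)).
\]

After $\sigma$, wait until $\bar m_2\le2\theta$ again. This takes finite time by \eqref{avm2}, and meanwhile $m_1$ is a non-negative supermartingale. Then repeat. Let $T_n$ be the end of the $n$th cycle, and let $T_n'\le\min(T_n,nt_0)$ be the sum of the first $n$ durations $\sigma$. Then $\E(m_1(X(T_n))-\vv T_n')\le m_1(x)+nK$, and $\liminf T_n'/n\ge t_0/2$ almost surely. If $\rr>\vv$, Fatou's lemma yields $(\rr-\vv)t_0/2\le K$.
\end{proof}

\subsection{Lower bounds on the probability of a click}

By shift invariance we may assume in this subsection that $x_0>0$, and we take $J=0$.

\begin{lemma}\label{kill}
For all parameters and all $t>0$,
\[
\P(\tau\le t)\ge\exp\Big(-\frac{2(\psi+\rho(t)/\theta)}{\int_0^tB_0(T)\,dT}\Big).
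\]
\end{lemma}

\begin{proof}
We may assume that the integral is positive. Let $\Theta_u(k)=1_{k\ge1}\int_0^{t-u}\phi_s(k)ds$, which is at most $e^\theta\rho(t)/\theta$. Consider
\[
Y_u=\frac{A_u}{\int_u^tB_u^T\,dT}=\frac{e^\theta X_0(u)}{\langle X(u),\Theta_u\rangle}.
\]
By \eqref{B} and \eqref{ito}, its drift is at most
\[
\frac Y{\langle X,\Theta\rangle}+\frac{Y\langle X,\Theta^2\rangle}{N\langle X,\Theta\rangle^2}\le\frac Y{\langle X,\Theta\rangle}\Big(1+\frac{\rho(t)}{\psi\theta}\Big).
\]
Also $d[Y]\ge Y^2(NX_0)^{-1}du=Y(\psi\langle X,\Theta\rangle)^{-1}du$. With $q=2(\psi+\rho(t)/\theta)$, the process $e^{-qY}$, stopped when $Y$ reaches $n$, is therefore a bounded submartingale. If $\tau>t$, then $Y$ reaches $n$ before time $t$. Hence $e^{-qY_0}\le\P(\tau\le t)+e^{-qn}$. Let $n\to\infty$.
\end{proof}

For $X(0)=\pi$ we have $B_0=1-\rho$. If $\theta\ge e$, then $\int_0^L\rho\le\int_1^\infty e^{-y}dy/y<L/2$. This proves \eqref{early}.

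\begin{proposition}\label{lowslow}
For each $\varepsilon>0$ there is $m$ such that $\inf_x\P_x(\tau\le mL)\ge\frac13e^{-(c_*+\varepsilon)\Lambda}$ for all large enough $\theta$ and $\Lambda$.
\end{proposition}

\begin{proof}
Choose $b$ with $2\|b\|_2^2<c_*+\varepsilon$ such that $u_b$ has a first zero $T_0$, and put $m=T_0+3$. Consider any sequence of parameters and initial states with $\theta,\Lambda\to\infty$. If $\int_0^{mL}B_0\ge16L$, then Lemma~\ref{kill} suffices, because $c_*>1/8$. So assume the opposite.

\step1{A change of measure.}
Put $U_t=A_{tL}^{1/2}$ and $V_t=B_{tL}(0)^{1/2}$. By \eqref{A} there is a Brownian motion $W$ such that, before the click,
\[
dU=\frac V{2\sqrt\Lambda}dW-\frac{V^2}{8\Lambda U}dt .
\]
Let $D=37+2/\eta$, with $\eta>0$ so small that $2(\|b\|_2+\eta\sqrt D)^2<c_*+\varepsilon$. Let $\sigma$ be the first time at which $U\in\{0,2\}$, or $\int_0^tV^2=D$, or $t=m$. Let $\tilde\P$ be the law under which $W$ has drift $-2\sqrt\Lambda\,\beta$, where
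\[
\beta_t=\big(|b(t-2)|+\eta V_t\big)1_{2\le t\le\sigma}.
\]
Under $\tilde\P$ we have $\log(d\tilde\P/d\P)=2\Lambda\int\beta^2+O(\sqrt\Lambda)$ in probability. Hence, uniformly over events $\mathcal E$,
\begin{equation}\label{transfer}
\tilde\P(\mathcal E)\le e^{(c_*+\varepsilon)\Lambda}\P(\mathcal E)+o(1).
\end{equation}
By \eqref{B}, $\E\int_0^2V^2\le18$. So the event $\mathcal E_0=\{\int_0^2V^2\le36\}$ has probability at least $1/2$ under both laws. It suffices to show that $\tilde\P(\mathcal E_0,\ \tau>mL)\to0$.

\step2{Estimates under $\tilde\P$.}
Here $o(1)$ means convergence in $\tilde\P$-probability, uniformly in time. The quadratic variations of $U$ and $U^2$ up to $\sigma$ are $O(1/\Lambda)$. So $U=1+o(1)$ on $[0,2\wedge\sigma]$, and
\begin{equation}\label{Udec}
U_{t'}-U_t\le-\int_t^{t'}\beta V\,dr+o(1),\qquad t\le t'\le\sigma .
\end{equation}
In particular, $U\le1+o(1)$ and $\eta\int_{2\wedge\sigma}^\sigma V^2\le1+o(1)$. Thus $\sigma=m$ on $\mathcal E_0\cap\{\tau>mL\}$, up to an event of vanishing probability.

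Let $\hat V_t^2=\int_0^{tL}A_u\rho'(tL-u)du$. By \eqref{B}, $\hat V_t^2-V_t^2\le\min(4,|E_{tL}^{tL}|)$ for $t\le\sigma$. Lemma~\ref{noise}(a), Fubini's theorem and Markov's inequality show that
\[
\P\Big(\int_0^\sigma(\hat V^2-V^2)_+dt>(m+17)\delta\Big)\le C_\delta e^{-c_\delta\Lambda\theta}.
\]
By \eqref{transfer}, this integral is $o(1)$ under $\tilde\P$.

\step3{Passing to the limit.}
Suppose that $\tilde\P(\mathcal E_0,\ \tau>mL)$ does not tend to zero. Then we can pick a sequence of realisations with $\sigma=m$ along which all the error terms above vanish. By \eqref{Udec} and Helly's theorem, $U$ converges along a subsequence to a non-increasing function $w\ge0$ with $w=1$ on $[0,2]$. Moreover, $\hat V_t\to w(t-1)$ for almost all $t\in[2,m]$. Hence $(w(\cdot-1)-V)_+\to0$ in $L^2[2,m]$, and \eqref{Udec} yields
\[
w(t')-w(t)\le-\int_t^{t'}\big(|b(r-2)|\,w(r-1)+\eta\,w(r-1)^2\big)dr,\qquad2\le t\le t'\le m .
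\]
By Lemma~\ref{delay}(b), $t_0=\inf\{t:w(t)=0\}$ lies in $[2,m-1]$. On $(t_0,t_0+1)$ the function $w$ vanishes, while the integrand is positive. This is a contradiction.
\end{proof}

\begin{proposition}\label{lowmid}
Fix $K\ge1$. If $\theta$ is large and $\theta^{-K}\le\psi\le KL$, then $\inf_x\P_x(\tau\le2L)\ge c$, where $c>0$ depends only on $K$.
\end{proposition}

\begin{proof}
Let $t_1=L/2$, so that $\rho(t_1)=e^{-\sqrt\theta}=o(\psi/L)$. Let $t_2>t_1$ be the largest $t\le2L$ with $\rho(t)\le\psi\theta$. For large $\theta$,
\begin{equation}\label{influx}
\frac1\psi\int_0^{t_1}\big(\rho(t_2-u)-\rho(t_1-u)\big)du\ge\frac1{3K}.
\end{equation}
Indeed, if $t_2=2L$, the integrand tends to $1$. If $t_2<2L$, then $\rho(t_2)=\psi\theta$ and $\theta e^{-t_2}\le KL$, so $\rho(t_2-u)\ge e^{-2}\psi\theta$ for $u\le1/(KL)$.

Let $\varepsilon>0$. If $\int_0^{t_1}B_0\ge\varepsilon\psi$, then Lemma~\ref{kill} gives $\P(\tau\le t_1)\ge e^{-4/\varepsilon}$. Otherwise, since $\E(R_T)\le B_0(T)+\rho(T)$, we have $\E\int_0^{t_1}R\,du\le2\varepsilon\psi$. For $u\le t_1$ put $Y_u=\psi^{-1}\int_{t_1}^{t_2}B_u^TdT$. This process has drift $\psi^{-1}A_u(\rho(t_2-u)-\rho(t_1-u))$. As $\rho(t_2)\le\psi\theta$, \eqref{ito} gives $d[Y]\le\psi^{-1}YR\,du$. Also $d[A]\le\psi^{-1}AR\,du$.

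Take $\varepsilon=\varepsilon(K)$ small. By Doob's inequality, with probability at least $1/2$ we have $|A-1|\le1/2$ on $[0,t_1]$, and the martingale part of $\int1_{Y\le1}dY$ oscillates by at most $1/(12K)$. In that case $Y_{t_1}\ge1/(12K)$. This follows from \eqref{influx} if $Y$ stays below $1$, and otherwise by considering the last time at which $Y\ge1$. Lemma~\ref{kill}, applied at time $t_1$, now gives a click by time $t_2$ with conditional probability at least $\exp(-4A_{t_1}/Y_{t_1})\ge e^{-72K}$.
\end{proof}

\subsection{Bounds on the speed of the wave}

\begin{proposition}\label{lowfast}
For all $\theta>0$, $N\ge1$ and $s>0$,
\[
\frac{s^2}2\,\rr\ge\log\frac1\psi-\theta e^{-s}(1+s)-\log(C\bt).
\]
\end{proposition}

\begin{proof}
The function $\ell(r)=\log g_r(X)$ is convex, with $\ell(0)=0$ and $K^*\le-\ell'\le m_1$. Hence $Q(r)=\ell(2r)-2\ell(r)$ is non-decreasing, and $r\ell'(r)-\ell(r)\le Q(r)\le r\Delta$. By \eqref{ito}, $\ell(r)$ has drift
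\[
m_1+\ell'(r)-\theta(1-e^{-r})-\frac{e^{Q(r)}-1}{2N}.
\]
The process $\Psi=\int_0^s(\ell(r)-\ell(s))dr$ lies between $\frac{s^2}2K^*$ and $\frac{s^2}2m_1$, so $\Psi_t/t\to\frac{s^2}2\rr$. Its drift is at least
\[
\theta-\theta e^{-s}(1+s)-Q(s)+\frac1{2N}\int_0^s\big(e^{Q(s)}-e^{Q(r)}\big)dr .
\]
If $Q(s)\ge1$, then $s\ge1/\Delta$, and the range $r\le1/\Delta$ contributes at least $(e^{Q(s)}-e)/\Delta$ to the integral. Minimising over $Q(s)$ shows that the last two terms add up to at least $-\log(2eN\Delta)$. This is also true if $Q(s)\le1$. Now take time averages, and use Jensen's inequality and Proposition~\ref{exist}.
\end{proof}

\begin{proposition}\label{upfast}
Let $\theta$ be large, $0<\eta\le1/4$, $s\ge4\eta$ and $\uu=\theta e^{-s}$. Suppose that $\uu s\ge4/\eta^2$ and
\begin{equation}\label{cond}
\log\psi\ge-\uu\Big(1+s+\frac{s^2}2\Big)+2\eta\uu s^2+7\log\theta .
\end{equation}
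Then $\rr\le(1+\eta)\uu+C(\theta+\log N)/\theta^2$.
\end{proposition}

\begin{proof}
Put $q=\eta\uu$ and $\vv=\uu+q$. For a function $f$ on $\mathbb R$ write $\langle f\rangle=\sum_kX_k(t)f(k-J-\vv t)$. By \eqref{ito}, this has drift $\langle\cL f\rangle+(m_1-J-\vv t-\theta)\langle f\rangle$, where
\[
\cL f(j)=\theta f(j+1)-jf(j)-\vv f'(j).
\]

\step1{A subsolution.}
Let $w(j)=\exp(-j_+^2/(2q))$ and $\gamma=\uu(1+s)-1/(2\eta)$. For $j\ge0$ and $y=(j+\frac12)/q$,
\[
\frac{\cL w(j)}{w(j)}=\theta e^{-y}+\uu y-\frac1{2\eta}\ge\gamma .
\]
For $j<0$ we have $\cL w(j)\ge\cL w(0)+|j|$. Thus $\cL w\ge(\gamma+j_-)w\ge0$.

\step2{A supersolution.}
Let $\gamma'=\gamma-2/\eta$, which is positive, and let $\Phi(r)=\theta(1-e^{-r})+\vv r^2/2-\gamma'r$. Since $\theta e^{-r}+\uu r\ge\uu(1+s)$, the function $\Phi$ is increasing. Moreover,
\[
\Phi(s)=\theta-\uu\Big(1+s+\frac{s^2}2\Big)+\frac{\eta\uu s^2}2+\frac{5s}{2\eta}.
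\]
So \eqref{cond} implies $N\ge\theta^4K$, where $K=\theta^3e^{\Phi(s)}$. Define
\[
H(j)=\frac1\theta+\int_0^se^{\Phi(r)-rj_+}dr .
\]
From $\uu s\ge1$ we get $s\le\theta$, and hence $1/\theta\le H\le K/\theta$. We claim that
\begin{equation}\label{super}
\cL H\le(\gamma-1)H+K(1+j_-)w\qquad(j\ne0).
\end{equation}
For $j<0$ this follows from $\cL H\le(\theta+|j|)H(0)$. For $j>0$, we integrate the identity $\cL e^{\Phi(r)-rj}=(\gamma'+\partial_r)e^{\Phi(r)-rj}$ and find
\[
\cL H\le\gamma'H+e^{\Phi(s)-sj}.
\]
If $j\le2qs$, then $e^{-sj}\le w(j)$, and \eqref{super} holds. If $j>2qs$, then on $[s-\eta,s]$ we have $\Phi'\le\uu\eta^2+qs+5/(2\eta)\le2qs<j$. So $H(j)\ge\eta e^{\Phi(s)-sj}$, and \eqref{super} holds again.

\step3{The ratio.}
Let $Z=\langle H\rangle/\langle w\rangle$. If $x_{\le J}\ge1/2$, then $Z_0\le K$. Apart from the It\^o corrections, the drift of $\log Z$ is
\[
\frac{\langle\cL H\rangle}{\langle H\rangle}-\frac{\langle\cL w\rangle}{\langle w\rangle}\le\Big(\frac KZ-1\Big)\frac{\langle(1+j_-)w\rangle}{\langle w\rangle},
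\]
which is non-positive when $Z\ge K$. While $Z\le eK$, we have $\langle w\rangle\ge1/(e\theta K)>1/N$. During this time the quadratic variations of $\log\langle w\rangle$ and $\log\langle H\rangle$ grow at rate at most $e\theta K/N\le e\theta^{-3}$. So $Z$ stays below $eK$ on $[0,\theta^2]$ with probability $1-O(1/\theta)$. Now apply Lemma~\ref{restart} with $t_0=\theta^2$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{T1}}

Let $\Lambda\ge1$. For complex $z$ write $h(z)=e^{\theta(1-z)}\sum_kx_kz^k$, so that $h_\xi=h(e^{-\xi})$ and $h(1)=1$. The explicit solution of the system without noise \cite{EPW,HPW} reads
\begin{equation}\label{flow}
S_sh(z)=h(ze^{-s})/h(e^{-s}).
\end{equation}

\step1{Localisation.}
Let $\mathbb G$ be the set of states with $1/2\le h\le2$ on $[0,1]$, and let $\sigma$ be the exit time from $\mathbb G$. By Corollary~\ref{stay}(b),
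\begin{equation}\label{sig}
\P(\sigma\le t)\le C(1+t)e^{-c\Lambda}.
\end{equation}
On $\mathbb G$ we have $|h(z)|\le e^2h(1/\bt)\le2e^2$ for $|z|\le1/\bt$. Put $r_0=1/(100\bt)$ and $\mathbb D=[0,1]\cup\{|z|\le r_0\}$. By the Schwarz lemma, $|h|\ge1/4$ on $\mathbb D$ for all states in $\mathbb G$. The set $\mathbb D$ is closed under multiplication. The set $\mathbb O\supset\mathbb G$ of states for which $h$ has no zero in $\mathbb D$ is open, and it is invariant under the flow \eqref{flow}.

\step2{The coefficients.}
Fix $z_i=r_ie^{\omega_i}$ with $r_i\in\mathbb D$ and complex $|\omega_i|\le1/(2n)$. By a \emph{monomial} we mean a function
\[
\Phi_w=\prod_ah(w_a)^{\epsilon_a},\qquad\epsilon_a=\pm1,\qquad\sum_a\epsilon_a=0,\qquad w_a\in\mathbb D\cdot\exp\Big(\sum_{i\in I_a}\omega_i\Big),
\]
where the sets $I_a\subset\{1,\dots,n\}$ are disjoint, and $I_a$ is empty if $\epsilon_a=-1$. The function $f=\prod_ih(z_i)/h(1)^n$ is a monomial. By \eqref{flow}, $S_s\Phi_w=\Phi_{e^{-s}w}$. Differentiation gives
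\begin{equation}\label{Nmon}
\cN\Phi_w=\frac12\sum_{a,b}(\epsilon_a\epsilon_b-\epsilon_a\delta_{ab})\,e^{\theta(1-w_a)(1-w_b)}\,\Phi_w\,\frac{h(w_aw_b)h(1)}{h(w_a)h(w_b)} .
\end{equation}
Here we used that the numbers $\epsilon_a\epsilon_b-\epsilon_a\delta_{ab}$ sum to zero. After cancellation, each non-zero term is a multiple of a monomial with at most four more factors. Since $e^{1/2}<2\cos\frac12$, we have $|w_a|\le2$ and $|1-w_a|\le1+2r_0$. So the exponentials in \eqref{Nmon} are at most $2e^\theta$ in modulus.

On $\mathbb O$, the map $\zeta\mapsto\cN\Phi_{\zeta w}$ is holomorphic for $|\zeta|\le r_0/2$, and it vanishes at $\zeta=0$. For $e^{-s}\le r_0/4$, therefore,
\[
\cN S_s\Phi_w=\frac1{2\pi i}\oint_{|\zeta|=r_0/2}\frac{e^{-s}\,\cN\Phi_{\zeta w}}{\zeta(\zeta-e^{-s})}\,d\zeta .
\]
Thus, for every $s\ge0$, the function $\cN S_s\Phi_w$ on $\mathbb O$ is an integral of monomials against a complex measure of total variation at most $Ce^\theta\min(1,\bt e^{-s})$. The integral of this bound over $s\ge0$ is at most $CLe^\theta$. By induction, $\cN S_{s_j}\cdots\cN S_{s_1}f$ has a representation of the same kind, with the product of these bounds. All monomials equal $1$ at $\pi$. Hence $|a_j|\le C(Le^\theta)^j$ on the whole polydisc $|\omega_i|\le1/(2n)$. Taking $r_i=e^{-\xi_i}$, Cauchy's estimate gives the second bound in \eqref{exp}, for every fixed $j$.

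\step3{A moment bound.}
From now on let $|\omega_i|\le1/(2n\bt)$, and put $\Gamma_q(x)=\langle x,e^{qk/\bt}\rangle$. Then $|h(w_a)|\le Ch(|w_a|)\le C\Gamma_1$ on $\mathbb G$. So a monomial with at most $q/2$ factors satisfies $|\Phi|^2\le C\Gamma_q$ on $\mathbb G$.

On $\mathbb G$, the inequality $h(1-1/\bt)\ge1/2$ implies $x_{\le3\bt}\ge\frac1{2e}-e^{-3}>\frac1{10}$. Write $\Cov_x(k,e^{qk/\bt})$ as a sum of non-negative terms over pairs of types, and keep the pairs with exactly one type at most $3\bt$. It follows that on $\mathbb G$ the drift of $\Gamma_q$ is at most
\[
qe^q\,\Gamma_q-\frac1{10}\sum_{k>3\bt}x_k(k-3\bt)\big(e^{qk/\bt}-e^{3q}\big)\le C-\Gamma_q .
\]
Since $\Gamma_q(\pi)\le C$, we obtain, for every stopping time $\sigma'\le\sigma$,
\begin{equation}\label{mom}
\E\big(\Gamma_q(X(t));\,t<\sigma\big)\le C,\qquad\E\big(\Gamma_q(X(t\wedge\sigma'))\big)\le C(1+t).
\end{equation}

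\step4{Duhamel's formula.}
Let $\Phi$ be a monomial. Apply It\^o's formula to $u\mapsto S_{t-u}\Phi(X(u))$ up to time $t\wedge\sigma$. The local martingale part is a martingale by \eqref{mom}. Therefore
\begin{align*}
\E\big(\Phi(X(t));t<\sigma\big)={}&\Phi(\pi)+\frac1N\int_0^t\E\big(\cN S_s\Phi(X(t-s));\,t-s<\sigma\big)ds\\
&-\E\big(S_{t-\sigma}\Phi(X(\sigma));\,\sigma\le t\big).
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{sig} and \eqref{mom}, the last term is $O((1+t)e^{-c\Lambda})$. Iterate this identity $m$ times, starting from $f$. By Step 2 and \eqref{mom}, the remaining $m$-fold integral is $O(\Lambda^{-m})$. After decreasing $c$, we get
\begin{equation}\label{stopped}
\Big|\E\big(f(X(t));t<\sigma\big)-\sum_{j<m}N^{-j}a_j\Big|\le C\Lambda^{-m}\qquad\text{for }t\le e^{c\Lambda}.
\end{equation}
This proves the last assertion of the theorem.

\step5{Derivatives, and removal of the localisation.}
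Now let $\psi\ge\bt^2$, so that $\bt\le\min(\Lambda,C\Lambda^{2/3})$. Use \eqref{stopped} with $m+|p|$ in place of $m$. By Cauchy's estimate in $\omega$, the derivative $\partial^p_\xi$ of the error is $O(\bt^{|p|}\Lambda^{-m-|p|})=O(\Lambda^{-m})$. By Step 2, the terms with $m\le j<m+|p|$ also contribute $O(\Lambda^{-m})$.

For every state $x$ we have $|\partial^p_\xi f_\xi(x)|\le Ce^{n\theta}\langle x,(\bt+k)^{|p|}\rangle$. Selection only lowers the drift of $\langle X,(\bt+k)^q\rangle$. So induction on $q$ gives $\E\langle X(t),(\bt+k)^q\rangle\le C(\bt(1+t))^q$. Hence
\[
\E\big(|\partial^p_\xi f_\xi(X(t))|;\,\sigma\le t\big)\le Ce^{n\theta}\big(\bt(1+t)\big)^{|p|}\,\P(\sigma\le t)^{1/2}.
\]
By \eqref{sig} this is $O(\Lambda^{-m})$ for $t\le e^{c\Lambda}$, if $c$ is small. The same moment bound justifies differentiation under the expectation.\qed

\subsection{Proof of Corollary~\ref{cor}}

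With derivatives taken at $\xi=0$, we have $m_1-\theta=-\partial_\xi h_\xi$ and $\bar m_2-\theta=\partial_\xi^2h_\xi-(\partial_\xi h_\xi)^2$. Also $e^\theta X_0=h_\infty$. Apply Theorem~\ref{T1} with $n=m=2$. The first order terms are those computed in \cite[Corollary 1.2]{HPW}. With $z=e^{-t}$, up to errors $O(\Lambda^{-2})=o(1/\psi)$,
\begin{gather*}
\E(m_1)-\theta=\frac{e^{\theta(1-z)^2}-1}{2N},\qquad
\E(\bar m_2)-\theta=-\frac{\theta z(1-z)e^{\theta(1-z)^2}}N,\\
e^\theta\E(X_0)-1=\frac1\psi\int_{\theta z}^\theta\frac{e^{-2y+y^2/\theta}-e^{-y}}y\,dy,\qquad
e^\theta\Cov(m_1,X_0)=\frac{e^{\theta(1-z)^2}-2e^{\theta(1-z)}+1}{2N},\\
\mathbb V(m_1)=\frac1\psi\int_{\theta z}^\theta y\Big(\frac1\theta+\Big(1-\frac y\theta\Big)^2\Big)e^{-2y+y^2/\theta}dy .
\end{gather*}
By assumption $\theta z\to0$. By dominated convergence, the two integrals tend to $-\log2$ and $1/4$.\qed

\subsection{Proof of Theorem~\ref{T2}}

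The existence of $\rr$ is contained in Proposition~\ref{exist}. By the Markov property,
\begin{equation}\label{trials}
\rr\ge t^{-1}\inf_x\P_x(\tau\le t)\qquad\text{for every }t>0 .
\end{equation}

\medskip\noindent\emph{Proof of (i).}
The lower bound on $\rr$ follows from \eqref{trials} and Proposition~\ref{lowslow}. The same proposition shows that $\tau/(mL)$ is dominated by a geometric variable with mean $3e^{(c_*+\varepsilon)\Lambda}$. For $X(0)=\pi$, Proposition~\ref{exit} with $J=0$ gives the matching lower bound on $\tau$, since $G^0$ starts at $1$ and tends to infinity at $\tau$.

For the upper bound on $\rr$, fix $\gamma<c_*$ and take $D$ from Proposition~\ref{exit}. We check the hypothesis of Lemma~\ref{restart} for $w=1_{(-\infty,0]}$, $\vv=0$ and $t_0=\theta Le^{\gamma\Lambda}/2$. Let $J_0=J-\lceil\theta\rceil$ and $x_{\le J_0}\ge1/2$, so that $G_0^{J_0}\le2$. We run $\lceil\theta\rceil$ rounds. Round $i$ starts with $G^{J_i}\le20$. We wait until $G^{J_i}=D$, and then use Proposition~\ref{recover} to obtain $J_{i+1}\in\{J_i,J_i+1\}$ with $G^{J_{i+1}}\le20$.

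All recoveries succeed with probability at least $1-C\theta e^{-c\psi}$, which tends to $1$ because $\psi/\log\theta\to\infty$. By Proposition~\ref{exit} and Markov's inequality, with probability tending to $1$ at least half of the rounds last longer than $Le^{\gamma\Lambda}$. Throughout the rounds, $X_{\le J}\ge e^{-\theta}/(D+1)>1/N$. So Lemma~\ref{restart} gives
\[
\rr\le C(\theta+\Lambda)/t_0\le C\Lambda e^{-\gamma\Lambda}/L .
\]
Let $\gamma\uparrow c_*$.

\medskip\noindent\emph{Proof of (ii).}
The lower bound follows from \eqref{trials} and Proposition~\ref{lowmid}. For the upper bound take $\eta=1/10$, and choose $s\ge L$ with $\uu s=\theta se^{-s}=400+4K$. The right side of \eqref{cond} is then at most $-0.3\,\uu s^2+7L\le-KL$. Proposition~\ref{upfast} gives $\rr\le C/L$.

\medskip\noindent\emph{Proof of (iii).}
Write $v=e^{-s_*}$. Equation \eqref{wave} says that
\[
\log\frac1\psi=\theta e^{-s_*}\Big(1+s_*+\frac{s_*^2}2\Big)=\frac\theta2\int_{s_*}^\infty r^2e^{-r}dr .
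\]
So Proposition~\ref{lowfast} gives
\begin{equation}\label{lowv}
\rr\ge\theta e^{-s}-2s^{-2}\log(C\theta)\qquad\text{for all positive }s\ge s_* .
\end{equation}
Passing to subsequences, we may assume that $s_*\to0$ or that $s_*\ge s_0>0$. In the first case, \eqref{lowv} with a small fixed $s$, together with $\rr\le\theta$, shows that $\rr\sim\theta\sim\theta v$.

In the second case $\theta vs_*^2/L\to\infty$, so \eqref{lowv} gives $\rr\ge(1-o(1))\theta v$. Also $s_*\le2L$ eventually, so $\theta vs_*\to\infty$. Fix $0<\varepsilon\le\min(s_0,1)/2$, and put $s=s_*-\varepsilon$, $\eta=\varepsilon/10$ and $\uu=\theta e^{-s}$. Then $\uu s\to\infty$, and eventually
\[
\uu\Big(1+s+\frac{s^2}2\Big)+\log\psi=\frac\theta2\int_s^{s_*}r^2e^{-r}dr\ge0.3\,\varepsilon\uu s^2\ge2\eta\uu s^2+7L .
\]
Thus Proposition~\ref{upfast} applies, and $\rr\le(1+\varepsilon)e^\varepsilon\theta v+C/\theta$. The last term is $o(\theta v)$. Let $\varepsilon\downarrow0$.\qed

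\end{document}
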